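# A short proof of the Ørsted–Speh branching law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ørsted and Speh determined which discrete series of the complex hyperboloids of $U(p-1,q)$ occur in a discrete series of a complex hyperboloid of $U(p,q)$. We give a direct and elementary proof, in which all cases of the law are read off from one rational function.

## 1. The theorem

Let $p\ge3$, $q\ge2$ and $n=p+q$. Write $z\in\mathbb C^n$ as $(z',w)$, where $w=z_p$ and $z'$ consists of the other coordinates. Put
$$Q(z)=\sum_{j\le p}|z_j|^2-\sum_{j>p}|z_j|^2=Q'(z')+|w|^2 .$$
Let $G=U(p,q)$ and $G'=U(p-1,q)$ be the unitary groups of $Q$ and $Q'$. They act on the symmetric spaces
$$X^\pm=\{Q=\pm1\}/U(1),\qquad Y^\pm=\{Q'=\pm1\}/U(1).$$
Their discrete series $\Pi_a^\pm\subset L^2(X^\pm)$ and $\pi_b^\pm\subset L^2(Y^\pm)$, recalled in Section 2, are indexed by
$$0<a\in\tfrac{n-1}2+\mathbb Z,\qquad 0<b\in\tfrac{n-2}2+\mathbb Z. \tag{1}$$
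In particular $a\ne b$. As in [ØS, §4.1], $\operatorname{Hom}$ denotes bounded intertwining operators between unitary representations.

**Theorem.** *For all $a,b$ as in (1) and all signs $\varepsilon,\sigma$,*
$$\dim\operatorname{Hom}_{G'}(\Pi_a^\varepsilon,\pi_b^\sigma)=
\begin{cases}1&\text{if }\varepsilon=\sigma=\operatorname{sgn}(a-b),\\ 0&\text{otherwise.}\end{cases}$$
*Consequently $\dim\operatorname{Hom}_{G'}(\Pi_a^+\oplus\Pi_a^-,\ \pi_b^+\oplus\pi_b^-)=1$.*

This contains Theorems 1.1 and 1.2 of [ØS]. We use the conventions of §3.2 and Definition 5.3 of that paper, where $a\ge\frac{n-1}2$ and $b\ge\frac{n-2}2$. (Its introduction shifts both parameter sets by $\frac12$, which does not affect the comparison of $a$ with $b$.) We do not need these lower bounds, nor the hypotheses $p,q>3$ and $p\ne q$ of its Theorem 1.2.

### Earlier proofs

Ørsted and Speh obtain the constituents of $\Pi_a^+$ from period integrals of Flensted-Jensen functions. They exclude further constituents by branching in stages from $O(2p,2q)$ along two chains of subgroups. For $\Pi_a^-$ they also use results on admissible restrictions and pseudo-dual pairs. As they report, Y. Oshima had determined $\Pi_a^-|_{G'}$ earlier and in greater generality. Kobayashi and Speh [KS] later studied smooth multiplicities in higher rank by translation functors and periods.

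The branching in stages rests on Kobayashi's theorem [K, Theorem 1.1] for $O(p,q)\supset O(p',q')\times O(p'',q'')$. The shortest earlier route I know is to apply that theorem to $O(2p,2q)\supset O(2)\times O(2p-2,2q)$ and take invariants under two circle groups. This also covers the small parameters in (1), but it leaves all the work inside [K]. That proof separates variables, builds embeddings from Jacobi functions, and computes their norms in terms of Gamma functions. It then proves exhaustion using Kummer's connection formula and estimates of boundary behaviour.

### What is new

The contribution is the proof. We keep from [K] the idea of separating variables along the orbits of the subgroup. Two short arguments replace the analysis that follows it.

1. **One rational function decides every case.** The problem becomes a single differential equation on the three arcs into which $0,1,\infty$ cut the real projective line. The equation has a rational solution, which visibly satisfies the boundary condition at exactly two of the three points. It therefore selects exactly one arc. This gives existence, multiplicity one and vanishing together, with no connection problem to solve and no integral to evaluate.

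2. **A cutoff in one variable crosses the light cone $Q'=0$.** It applies to all vectors of $\pi_b^+$ at once and needs no information on their regularity or asymptotics.

Beyond the description of the representations in the statement, the proof uses only Schur's lemma, the Frobenius method for ordinary differential equations, and calculus with distributions. Section 5, which is not needed for the theorem, recovers the nonvanishing of period integrals as a corollary.

## 2. The discrete series

Fix $a$ and $b$. We regard $F\in L^2(X^\varepsilon)$ as a function on the open cone $C^\varepsilon=\{\varepsilon Q>0\}$, and $h\in L^2(Y^\sigma)$ as a function on $\{\sigma Q'>0\}$, by setting
$$F(cz)=|c|^{2a-n+1}F(z),\qquad h(cz')=|c|^{2b-n+2}h(z')\qquad(c\in\mathbb C^\times). \tag{2}$$
Norms are computed on the hyperboloids $Q=\varepsilon$ and $Q'=\sigma$. Their invariant measures $dx$ and $dy$ are defined from Lebesgue measure by
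$$dz=|Q|^{n-1}\,d|Q|\,dx,\qquad dz'=|Q'|^{n-2}\,d|Q'|\,dy .$$

Let
$$\Box=\sum_{j\le p}\partial_{z_j}\partial_{\bar z_j}-\sum_{j>p}\partial_{z_j}\partial_{\bar z_j}=\Box'+\partial_w\partial_{\bar w}.$$
Let $\Delta$ be the Laplacian of the metric induced by $\varepsilon Q$ on $\{Q=\varepsilon\}$. In polar coordinates, $\Box F=0$ on $C^\varepsilon$ means that $\Delta F=((n-1)^2-4a^2)F$ on the hyperboloid. The discrete series are the corresponding $L^2$-eigenspaces:
$$\Pi_a^\varepsilon=\{F\in L^2(X^\varepsilon):\Box F=0\},\qquad
\pi_b^\sigma=\{h\in L^2(Y^\sigma):\Box'h=0\}.$$
Both equations are meant in the sense of distributions on the open cones. The precise classical statement is the following.

**Fact.** *For a Hermitian form of signature $(p,q)$ with $p,q\ge2$, the irreducible closed invariant subspaces of $L^2(X^\varepsilon)$ are exactly the $\Pi_a^\varepsilon$ with $a$ as in (1). They are nonzero, and pairwise inequivalent as $a$ and $\varepsilon$ vary. The infinitesimal character of $\Pi_a^\varepsilon$ is $(a,\frac{n-3}2,\dots,-\frac{n-3}2,-a)$.*

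See [F], [S] and [STV, §§11–12]. The parameters are also listed in [AF, §3], where $\lambda=2a$. This is the classification from which [ØS, §3.2] starts, and it involves no restriction to $G'$.

Applied in signature $(p-1,q)$, the Fact and Schur's lemma give
$$\operatorname{Hom}_{G'}\big(\pi_b^\sigma,L^2(Y^\eta)\big)=
\begin{cases}\mathbb C\cdot\text{inclusion}&\text{if }\eta=\sigma,\\0&\text{if }\eta\ne\sigma.\end{cases} \tag{3}$$

## 3. A rational function

By (1), the numbers
$$k=a-b-\tfrac12,\qquad N=a+b-\tfrac12$$
are integers, with $N\ge0$ and $N-k=2b\ge1$. Moreover $k\ge0$ if and only if $a>b$. Define
$$u(t)=\frac1{N!}\,\frac{d^N}{dt^N}\Big[t^N(1-t)^k\Big].$$
(This is a classical Rodrigues-type expression for ${}_2F_1(-k,N+1;1;t)$.) With $D=t\,d/dt$, put
$$L=t^{-1}D^2-(D-k)(D+N+1)
=t(1-t)\frac{d^2}{dt^2}+\big(1-(2b+2)t\big)\frac d{dt}+k(N+1).$$
Let $d\mu=|1-t|^{2b}dt$, and let
$$I_{--}=(-\infty,0),\qquad I_{++}=(0,1),\qquad I_{+-}=(1,\infty),\qquad I_{-+}=\emptyset .$$

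Consider a solution of $Lv=0$ on one of these intervals. Call it *good at the endpoint $0$* if it extends analytically across $0$. Call it *good at the endpoint $1$ or $\pm\infty$* if it is square integrable for $\mu$ near that endpoint.

**Lemma.** *The solutions on $I_{\varepsilon\sigma}$ that are good at both ends form the line $\mathbb Cu$ if $\varepsilon=\sigma=\operatorname{sgn}(a-b)$. Otherwise the only such solution is zero.*

*Proof.* **(i) The function $u$ is a solution.** Its Taylor coefficients at $0$ are $c_j=(-1)^j\binom kj\binom{N+j}j$. They satisfy $c_0=1$ and
$$(j+1)^2c_{j+1}=(j-k)(j+N+1)c_j .$$
So the rational function $Lu$ vanishes near $0$, and hence identically.

**(ii) At each endpoint, the good solutions form a space of dimension at most one.** It suffices to exhibit one solution that is not good. The Frobenius method [CL, Ch. 4] provides it.

- At $0$ the exponents are $0,0$. There is a solution $u\log|t|+g$ with $g$ analytic at $0$.
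- At $1$ the exponents are $0,-2b$. There is a solution $v\sim|1-t|^{-2b}$. Then $|v|^2|1-t|^{2b}\sim|1-t|^{-2b}$, which is not integrable since $2b\ge1$.
- At infinity the leading powers are $|t|^k$ and $|t|^{-N-1}$. There is a solution $v\sim|t|^k$. Then $|v|^2|1-t|^{2b}\sim|t|^{2a-1}$, which is not integrable.

**(iii) The function $u$ is good at $0$ and at exactly one of $1,\infty$.** It is analytic at $0$. If $a>b$, then $u$ is a nonzero polynomial, so it is good at $1$ and not at infinity.

If $a<b$, then $k<0$. Expanding in powers of $1-t$, we write $t^N(1-t)^k$ as a polynomial of degree less than $N$ plus a combination of $(1-t)^{-1},\dots,(1-t)^k$. Hence $u$ is a combination of
$$(1-t)^{-N-1},\ \dots,\ (1-t)^{-2b},$$
and the last coefficient is nonzero. So $u$ is not good at $1$. It is good at infinity, where $|u|^2|1-t|^{2b}=O(|t|^{-2a-1})$.

By (iii), each of the three nonempty intervals has an end at which $u$ is good. By (ii), a solution that is good at both ends is therefore a multiple of $u$. By (iii) again, $u$ is good at both ends of exactly one interval: $I_{++}$ if $a>b$, and $I_{--}$ if $a<b$. ∎

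## 4. Proof of the theorem

Taking adjoints, we may compute the dimension of $\operatorname{Hom}_{G'}(\pi_b^\sigma,\Pi_a^\varepsilon)$ instead. We identify this space with the space of solutions in the Lemma.

### Step 1. Intertwining operators are functions of one variable

On $C^\varepsilon$ define the $G'$-invariant function
$$t=|w|^2/Q,\qquad\text{so that}\qquad 1-t=Q'/Q .$$
Up to a null set, $C^\varepsilon$ is the union over $\eta=\pm$ of the open sets where $w\ne0$ and $\eta Q'>0$. On such a set $t$ ranges over $I_{\varepsilon\eta}$, and
$$y=|Q'|^{-1/2}z',\qquad t,\qquad \varphi=\arg w,\qquad |Q|$$
are product coordinates. Since $dw=\frac12\,d|w|^2\,d\varphi$ and $dQ'\,d|w|^2=|Q|\,dQ\,dt$, we have
$$dx=\tfrac12|1-t|^{n-2}\,dy\,dt\,d\varphi .$$

For $h\in L^2(Y^\eta)$ and $v\in L^2(I_{\varepsilon\eta},\mu)$, put
$$(h\otimes v)(z)=h(z')\,|Q|^k\,v(t)\quad\text{where }\eta Q'>0,$$
and extend this by zero to $C^\varepsilon$. It has the homogeneity required in (2). On $|Q|=1$ we have $|h(z')|^2=|1-t|^{2b-n+2}|h(y)|^2$. So $\|h\otimes v\|$ is a constant multiple of $\|h\|\,\|v\|$.

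A function in $L^2(X^\varepsilon)$ is fixed by the centre $Z'$ of $G'$ exactly when it depends only on $t$ and on the class of $y$ in $Y^\eta$. Thus
$$L^2(X^\varepsilon)^{Z'}=\bigoplus_{\eta=\pm}L^2(Y^\eta)\,\widehat\otimes\,L^2(I_{\varepsilon\eta},\mu), \tag{4}$$
with $G'$ acting on the first factors.

Since $Z'$ acts trivially on $\pi_b^\sigma$, every $G'$-map $\pi_b^\sigma\to L^2(X^\varepsilon)$ takes values in (4). Expand it in orthonormal bases of the second factors, and apply (3) to each component. It follows that the $G'$-maps are exactly
$$h\longmapsto h\otimes v,\qquad v\in L^2(I_{\varepsilon\sigma},\mu).$$
It remains to find the $v$ for which $\Box(h\otimes v)=0$ on $C^\varepsilon$ for all $h\in\pi_b^\sigma$.

### Step 2. The operator $\Box$ acts as $L$

Let $h\in\pi_b^\sigma$. Write $s=Q'$, and work on the part of $C^\varepsilon$ where $\sigma s>0$. For smooth $R=R(s,w)$, the Leibniz rule gives
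$$\Box'(hR)=(\Box'h)R+(Eh)R_s+h\,\big(sR_{ss}+(n-1)R_s\big),$$
where $E$ is the real Euler operator in $z'$. Since $\Box'h=0$ and $Eh=(2b-n+2)h$, we obtain
$$\Box(hR)=h\cdot MR,\qquad M=s\partial_s^2+(2b+1)\partial_s+\partial_w\partial_{\bar w}. \tag{5}$$
Both sides are tensor products in the coordinates $(y;\,s,w)$. So (5) extends by continuity to all distributions $R$.

Suppose that $R$ depends on $w$ only through $r=|w|^2$. In the variables $Q=s+r$ and $r>0$, the operator $M$ becomes
$$(Q\partial_Q+2r\partial_r+2b+2)\,\partial_Q+r^{-1}(r\partial_r)^2 .$$
On a function $Q^jv(r/Q)$, the operators $r\partial_r$ and $Q\partial_Q$ act on $v$ as $D$ and $j-D$. Therefore
$$M\big(Q^kv(t)\big)=Q^{k-1}\big[(D+N+1)(k-D)+t^{-1}D^2\big]v=Q^{k-1}Lv,$$
and so
$$Q\,\Box(h\otimes v)=h\otimes Lv. \tag{6}$$
This holds for every $v$ on the set where $\sigma Q'>0$ and $w\neq0$. If $v$ is smooth up to $t=0$, then $R=Q^kv(t)$ is smooth near $w=0$, and (6) holds there too.

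### Step 3. Necessity

Suppose that $\Box(h\otimes v)=0$ for some nonzero $h\in\pi_b^\sigma$. By (6), $Lv=0$ on $I_{\varepsilon\sigma}$ in the sense of distributions, and hence classically. As $v\in L^2(\mu)$, it is good at any endpoint other than $0$.

If $0$ is an endpoint, write $v=c\,u\log|t|+g$ with $g$ analytic at $0$. Near $w=0$ we then have
$$R=Q^kv(t)=A\log|w|^2+B,$$
with $A,B$ smooth and $A(s,0)=cs^k$. The function $\log|w|^2$ and its first derivatives are locally integrable, and $\partial_w\partial_{\bar w}\log|w|^2=\pi\delta(w)$. Hence
$$MR=\pi c\,s^k\,\delta(w)+(\text{a locally integrable function}).$$
But $MR=0$ by (5), so $c=0$. Thus $v$ is good at both ends.

By the Lemma, $v=0$ unless $\varepsilon=\sigma=\operatorname{sgn}(a-b)$, and in that case $v\in\mathbb Cu$.

### Step 4. Sufficiency

Let $\varepsilon=\sigma=\operatorname{sgn}(a-b)$ and $h\in\pi_b^\varepsilon$. By the Lemma, $u\in L^2(I_{\varepsilon\varepsilon},\mu)$. We must show that $\Box(h\otimes u)=0$ on all of $C^\varepsilon$.

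If $\varepsilon=-$, this follows from (6), because $Q'<0$ throughout $C^-$.

If $\varepsilon=+$, then $u$ is a polynomial, and we must cross the light cone $t=1$. Choose a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $m\ge3$ put
$$u_m(t)=\chi\big(m(1-t)\big)\,u(t).$$
Then $u_m\to u$ in $L^2(I_{++},\mu)$. For $v=u_m$, identity (6) holds where $t<1$, and both sides vanish where $t>1-1/m$. So it holds on all of $C^+$.

The function $Lu_m$ is supported where $1/m\le1-t\le2/m$. On that interval $u_m'=O(m)$ and $u_m''=O(m^2)$, while the leading coefficient $t(1-t)$ of $L$ is $O(1/m)$. Hence $Lu_m=O(m)$, and
$$\|Lu_m\|^2_{L^2(\mu)}=O(m^2\cdot m^{-2b-1})=O(m^{1-2b})=O(1).$$
The sequence $Lu_m$ is bounded and its supports shrink to a point, so it tends weakly to $0$. Passing to the limit in (6), in the sense of distributions, gives $\Box(h\otimes u)=0$ on $C^+$.

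So for $\varepsilon=\sigma=\operatorname{sgn}(a-b)$, the space $\operatorname{Hom}_{G'}(\pi_b^\sigma,\Pi_a^\varepsilon)$ is spanned by the nonzero map
$$h\longmapsto h(z')\,|Q(z)|^{k}\,u\big(|w|^2/Q(z)\big),$$
where $h$ is extended by zero outside its cone. In all other cases the space is zero, by Step 3. This proves the theorem. ∎

## 5. Complement: period integrals

Ørsted and Speh also consider whether restriction of functions from $X^\varepsilon$ to $Y^\varepsilon$ detects the branching law [ØS, §4.4]. It does, because $u(0)=1$. Let $K=U(p)\times U(q)$, and recall that the $K$-finite vectors of $\Pi_a^\varepsilon$ are smooth functions and are dense.

**Corollary.** *For $K$-finite $F\in\Pi_a^\varepsilon$ and $h\in\pi_b^\varepsilon$, the period*
$$\int_{Y^\varepsilon}F(y,0)\,\overline{h(y)}\,dy$$
*converges absolutely. It is zero if $\varepsilon\neq\operatorname{sgn}(a-b)$. Otherwise it is a fixed positive multiple of $\langle F,h\otimes u\rangle$, so for each $h\ne0$ it is nonzero for some $F$.*

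*Proof.* Averaging $F$ over $Z'$ changes neither the period nor the inner product. So we may assume that $F$ lies in (4). Its component with $\eta=\varepsilon$ is the family
$$f_t(y)=|1-t|^{\frac{n-2}2-b}\,F\big(|1-t|^{1/2}y,\ |t|^{1/2}\big),\qquad t\in I_{\varepsilon\varepsilon}.$$
As $t\to0$, it converges locally uniformly to $f_0=F(\cdot,0)$.

We first show that $\|f_t\|$ stays bounded. Since $F$ is $K$-finite, there is a constant $C$ with
$$|F(z)|^2\le C\int_K|F(gz)|^2dg\qquad\text{for all }z.$$
On $\{Q=\varepsilon\}$, the right side is a continuous function $\Phi$ of $\xi=\sum_{j\le p}|z_j|^2\ge\max(0,\varepsilon)$. In polar coordinates on $\mathbb C^p\times\mathbb C^q$, the condition $F\in L^2$ reads
$$\int\Phi(\xi)\,\xi^{p-1}(\xi-\varepsilon)^{q-1}d\xi<\infty .$$
For $|t|\le\frac12$, polar coordinates on $\mathbb C^{p-1}\times\mathbb C^q$ give
$$\|f_t\|^2\le C'\int\Phi(\xi)\,(\xi-|t|)_+^{p-2}(\xi-\varepsilon)^{q-1}d\xi
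\le C'\int\Phi(\xi)\,\xi^{p-2}(\xi-\varepsilon)^{q-1}d\xi<\infty,$$
with $C'$ independent of $t$. Hence $f_0\in L^2(Y^\varepsilon)$, the period converges absolutely, and $f_t\to f_0$ weakly.

By Step 1, the $\pi_b^\varepsilon$-isotypic subspace of $L^2(X^\varepsilon)$ is $\pi_b^\varepsilon\,\widehat\otimes\,L^2(I_{\varepsilon\varepsilon},\mu)$. The orthogonal projection onto it preserves every closed $G'$-invariant subspace, in particular $\Pi_a^\varepsilon$. By Section 4 it therefore sends $F$ to $h_0\otimes u$ for some $h_0\in\pi_b^\varepsilon$, with $h_0=0$ if $\varepsilon\ne\operatorname{sgn}(a-b)$. Thus
$$\langle f_t,h\rangle=u(t)\,\langle h_0,h\rangle\qquad\text{for almost all }t .$$
Letting $t\to0$ shows that the period equals $\langle h_0,h\rangle$. When $\varepsilon=\operatorname{sgn}(a-b)$, this is a fixed positive multiple of $\langle h_0\otimes u,h\otimes u\rangle=\langle F,h\otimes u\rangle$. ∎
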